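\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\LL}{L^2(\Omega)}
\newcommand{\ba}{\bar\alpha}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf A short proof of well-posedness for distributed order time-fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Li, Kian and Soccorsi on existence, uniqueness and continuity of the weak solution to a distributed order time-fractional diffusion equation. It rests on one lower bound for the symbol of the time derivative, valid on the whole slit plane up to the cut, and on one application of Cauchy's formula. The weight only has to be non-negative, integrable and non-zero, and the solution is continuous up to $t=0$ for every square integrable initial state. Their regularity and time analyticity theorems follow from the same construction.
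\end{abstract}

\section{Introduction}

Diffusion with a logarithmically growing mean square displacement is often modeled by averaging fractional time derivatives over their order, see e.g.\ \cite{K08,MNV}. This leads to the initial-boundary value problem (IBVP)
\begin{equation}\label{ibvp}
\left\{
\begin{alignedat}{2}
&\mathbb D^{(\mu)}_t u+\mathcal A u=F &\quad&\text{in } Q:=\Omega\times(0,T),\\
&u(\cdot,0)=u_0 &&\text{in }\Omega,\\
&u=0 &&\text{on }\partial\Omega\times(0,T),
\end{alignedat}
\right.
\end{equation}
where $T\in(0,+\infty]$, $\mathcal A:=-\sum_{i,j}\partial_{x_i}(a_{ij}\partial_{x_j}\,\cdot\,)+q$, and
\[
\mathbb D^{(\mu)}_t h(t):=\int_0^1\left(\frac1{\Gamma(1-\alpha)}\int_0^t\frac{h'(\tau)}{(t-\tau)^\alpha}\dd\tau\right)\mu(\alpha)\dd\alpha .
\]

Li, Kian and Soccorsi \cite{LKS} defined weak solutions of \eqref{ibvp} through the Laplace transform, and proved that they exist, are unique and are continuous in time. Their proof inverts the transform along a vertical line and then deforms this line into the boundary of a sector. Contour representations of this kind are also used in \cite{JLSZ}. Other treatments of \eqref{ibvp} and of related equations rely on subordinators \cite{MNV}, on complete Bernstein functions \cite{K11}, on the generation theorem for Volterra equations \cite{B}, or on Galerkin approximation \cite{KR}. The last method also handles time-dependent coefficients.

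The purpose of this note is to prove the main theorem of \cite{LKS} without any of these tools. The complete proof is Section \ref{sec-sol}.

\subsection{Setting}

The spatial setting is that of \cite{LKS}. The domain $\Omega\subset\R^d$, $d\ge2$, is bounded and of class $C^{1,1}$. The real symmetric matrix $(a_{ij})$ is uniformly elliptic with entries in $C^1(\overline\Omega)$, and $0\le q\in L^\ell(\Omega)$ for some $\ell>d$. By standard elliptic theory, the realization $A$ of $\mathcal A$ on $D(A)=H^1_0(\Omega)\cap H^2(\Omega)$ is selfadjoint in $\LL$ and has compact resolvent. We fix an orthonormal basis $(\varphi_n)_{n\ge1}$ with $A\varphi_n=\lambda_n\varphi_n$ and $0<\lambda_1\le\lambda_2\le\cdots$. We write $\|\cdot\|$ for the norm of $\LL$ and for the operator norm, and we call $\psi_n:=\langle\psi,\varphi_n\rangle$ the coordinates of $\psi\in\LL$.

On the weight we assume only that
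\begin{equation}\label{mu}
\mu\in L^1(0,1),\qquad \mu\ge0,\qquad \int_0^1\mu(\alpha)\dd\alpha>0,
\end{equation}
and we put $\alpha_*:=\sup\{b\in(0,1);\ \int_b^1\mu>0\}$. The weights in \cite{LKS} are non-negative, bounded, and satisfy $\mu\ge\mu(\alpha_0)/2>0$ on some interval $(\alpha_0-\delta,\alpha_0)$. They fulfill \eqref{mu}, with $\alpha_*\ge\alpha_0$.

A source $F$ is \emph{admissible} if $(1+t)^{-m}F\in L^\infty(0,T;\LL)$ for some $m\ge0$. For finite $T$ this means that $F$ is bounded. We always extend $F$ by zero to $\R\setminus(0,T)$.

\subsection{Weak solutions}

Let $\C_+:=\{s\in\C;\ \re s>0\}$. If $v$ is a tempered distribution in $t$ supported in $[0,+\infty)$, we denote its Laplace transform by $\widehat v(s)=\langle v,\e^{-st}\rangle$, $s\in\C_+$. For $s\in\C\setminus(-\infty,0]$ we set
\[
w(s):=\int_0^1s^{\alpha-1}\mu(\alpha)\dd\alpha,\qquad
P(s):=sw(s)=\int_0^1s^{\alpha}\mu(\alpha)\dd\alpha .
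\]

\begin{defi}[{\cite[Definition 1.1]{LKS}}]
A \emph{weak solution} of \eqref{ibvp} is the restriction to $Q$ of an $\LL$-valued tempered distribution $v$, supported in $t\ge0$, such that
\begin{equation}\label{weak}
\widehat v(s)\in D(A)\quad\text{and}\quad (A+P(s))\,\widehat v(s)=w(s)u_0+\widehat F(s),\qquad s\in\C_+ .
\end{equation}
\end{defi}

\subsection{Main results}

Condition \eqref{mu} is assumed throughout. When $T=+\infty$, the interval $[0,T]$ is to be read as $[0,+\infty)$.

\begin{thm}\label{thm-main}
For every $u_0\in\LL$ and every admissible $F$, the IBVP \eqref{ibvp} has exactly one weak solution $u$. Moreover, $u\in C([0,T],\LL)$ and $u(0)=u_0$.
\end{thm}

This contains \cite[Theorem 1.1]{LKS}, where continuity is asserted on $(0,T]$, and on $[0,T]$ if $u_0=0$. The next three statements contain Theorems 1.2, 1.3 and 1.4 of that paper. In all of them $u$ is the solution given by Theorem \ref{thm-main}, and $t_*:=\min(t,1)$.

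\begin{thm}\label{thm-reg}
Let $T<+\infty$. The constants $C$ below do not depend on $T$, $t$, $u_0$ or $F$.
\begin{enumerate}[(a)]
\item Let $F=0$ and $u_0\in D(A^\gamma)$ with $\gamma\in(0,1]$. Then $u\in C((0,T],D(A))\cap C^1((0,T],\LL)$ and, for each $\beta\in(1-\alpha_*\gamma,1)$,
\[
\|u(t)\|_{H^2(\Omega)}\le C\,t_*^{\gamma-1}\|A^\gamma u_0\|,\qquad
\|\partial_tu(t)\|\le C\,t_*^{-\beta}\|A^\gamma u_0\|,\qquad t\in(0,T].
\]
\item Let $u_0=0$, $\kappa\in[0,1)$ and $p\in[1,+\infty)$, with $p\,(1-\alpha_*(1-\kappa))<1$. Then
\[
\|u\|_{L^p(0,T;H^{2\kappa}(\Omega))}\le C(1+T)^{1/p}\|F\|_{L^1(0,T;\LL)} .
\]
\end{enumerate}
\end{thm}

The bounds stated in \cite{LKS} follow, since $(1+T)^{1/p}\le\e^T$ and $t_*^{-\sigma}\le\e^Tt^{-\sigma}$ for $t\in(0,T]$ and $\sigma\in[0,1]$.

\begin{thm}\label{thm-H2}
If $u_0=0$ and the admissible source $F$ lies in $L^2(Q)$, then $u\in L^2(0,T;H^2(\Omega))$ and $\|Au\|_{L^2(Q)}\le\|F\|_{L^2(Q)}$.
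\end{thm}

Here $\mu$ need not be continuous or vanish near $1$, as it does in \cite[Theorem 1.3]{LKS}. For variational solutions, an $L^2(0,T;H^2(\Omega))$ estimate under \eqref{mu} is given in \cite[Theorem 3]{KR}.

\begin{thm}\label{thm-an}
Let $T=+\infty$ and suppose that, for some $\eta>0$, the function $F|_{(0,+\infty)}$ has an $\LL$-valued holomorphic extension to $\{\re z>-\eta,\ |\im z|<\eta\}$. Then $u$ extends holomorphically to $\{\re z>0,\ |\im z|<\eta\}$.
\end{thm}

We do not revisit the stability with respect to the coefficients \cite[Theorem 1.5]{LKS}, which is derived there from the estimates recovered in Theorem \ref{thm-reg}.

\subsection{Generalization of the results}

All proofs remain valid when $\mu(\alpha)\dd\alpha$ is replaced by any non-zero finite positive measure on the open interval $(0,1)$, so single-term and multi-term equations are covered too. In Theorem \ref{thm-main}, $A$ may be any positive definite selfadjoint operator with compact resolvent.

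\subsection{Comments and outline}

The kernel $g_\lambda$ used below is not new. Integrals along the cut of this type appear in \cite{K08,LLY,B}, and the formula for $g_\lambda$ is derived in the appendix of \cite{LKS}, after the existence theorem and by means of it. The closest argument to ours is that of Kubica and Ryszewska \cite[Section 2]{KR}. They construct and bound the kernel for $\lambda=0$ under \eqref{mu}, using separate estimates according to the modulus and the argument of $s$, together with an inversion lemma. Rotating by half the opening of a sector is a standard device, cf.\ the sector inequalities in \cite{GT}. The Duhamel form of the solution and the uses of Young's inequality in Section \ref{sec-reg} follow \cite{LKS}.

The simplification comes from Lemma \ref{lem-P}, which we have not found in the literature. It replaces the three lemmas on $w$ in \cite[Section 2.1]{LKS} by a single power bound with no cases, uniform in $\lambda$ and in $\arg s$. This bound lets us \emph{define} $g_\lambda$ by a positive real integral and check its Laplace transform directly. Thus there is no Bromwich integral to make convergent, no Paley--Wiener theorem, and no differentiation of contour integrals. Nor do we need Bernstein's theorem or a Tauberian theorem. Positivity then controls the initial state with no further estimate.

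Section \ref{sec-sol} proves Theorem \ref{thm-main}. Theorems \ref{thm-reg} and \ref{thm-H2} are proved in Section \ref{sec-reg}, and Theorem \ref{thm-an} in Section \ref{sec-an}.

\section{Construction of the solution: proof of Theorem \ref{thm-main}}\label{sec-sol}

\subsection{Two auxiliary results on the symbol}

We extend $P$ continuously to each edge of the cut $(-\infty,0)$ by writing
\[
P(r\e^{\ii\theta})=\int_0^1r^\alpha\e^{\ii\alpha\theta}\mu(\alpha)\dd\alpha,\qquad r>0,\quad|\theta|\le\pi,
\]
where $\theta=\pi$ and $\theta=-\pi$ are kept distinct. By \eqref{mu},
\[
c_\mu:=\int_0^1\sin(\pi\alpha)\mu(\alpha)\dd\alpha>0,\qquad
\ba:=\frac1{c_\mu}\int_0^1\alpha\sin(\pi\alpha)\mu(\alpha)\dd\alpha\in(0,1).
\]

\begin{lem}\label{lem-P}
For all $\lambda\ge0$, $r>0$ and $|\theta|\le\pi$, we have $|\lambda+P(r\e^{\ii\theta})|\ge c_\mu r^{\ba}$.
\end{lem}

\begin{proof}
Multiply by $\e^{-\ii\theta/2}$ and take the real part. Since $\cos(\theta/2)\ge0$ and $\cos((\alpha-\frac12)\theta)\ge\cos((\alpha-\frac12)\pi)=\sin(\pi\alpha)$, we get
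\[
|\lambda+P(r\e^{\ii\theta})|\ge\int_0^1r^\alpha\sin(\pi\alpha)\mu(\alpha)\dd\alpha\ge c_\mu r^{\ba}.
\]
The last step is Jensen's inequality for the convex function $\alpha\mapsto r^\alpha$ and the probability measure $c_\mu^{-1}\sin(\pi\alpha)\mu(\alpha)\dd\alpha$.
\end{proof}

For $\lambda>0$ we may therefore put $f_\lambda:=1/(\lambda+P)$ and
\begin{equation}\label{def-g}
\rho_\lambda(r):=-\frac1\pi\im f_\lambda(r\e^{\ii\pi}),\qquad
g_\lambda(t):=\int_0^\infty\e^{-rt}\rho_\lambda(r)\dd r,\qquad r,t>0 .
\end{equation}

\begin{lem}\label{lem-g}
Let $C_\mu:=\Gamma(1-\ba)/(\pi c_\mu)$. For every $\lambda>0$ we have $\rho_\lambda\ge0$ and
\[
0\le g_\lambda(t)\le C_\mu t^{\ba-1},\qquad
\widehat g_\lambda(s)=\frac1{\lambda+P(s)}\quad(s\in\C_+),\qquad
\int_0^\infty g_\lambda(t)\dd t=\frac1\lambda .
\]
\end{lem}

\begin{proof}
As $\im P(r\e^{\ii\pi})=\int_0^1r^\alpha\sin(\pi\alpha)\mu(\alpha)\dd\alpha>0$, we have $\rho_\lambda\ge0$. Lemma \ref{lem-P} gives $\rho_\lambda(r)\le r^{-\ba}/(\pi c_\mu)$, and the bound on $g_\lambda$ follows by integration.

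The function $f_\lambda$ is holomorphic off the cut and continuous up to its two edges, where it takes conjugate values. Fix $s\in\C_+$ and apply Cauchy's formula on the slit annulus $\{\varepsilon<|z|<R,\ |\arg z|<\pi\}$, with $\varepsilon<|s|<R$. By Lemma \ref{lem-P}, the two circles contribute $O(\varepsilon^{1-\ba})$ and $O(R^{-\ba})$. Letting $\varepsilon\to0$ and $R\to+\infty$ leaves only the edges:
\[
f_\lambda(s)=\frac1{2\pi\ii}\int_0^\infty\frac{f_\lambda(r\e^{-\ii\pi})-f_\lambda(r\e^{\ii\pi})}{r+s}\dd r
=\int_0^\infty\frac{\rho_\lambda(r)}{r+s}\dd r=\widehat g_\lambda(s).
\]
The last equality is Fubini's theorem, which applies because $r^{-\ba}/(r+\re s)$ is integrable on $(0,+\infty)$. Finally, let $s\downarrow0$. Then $P(s)\to0$, and monotone convergence gives $\int_0^\infty g_\lambda=1/\lambda$.
\end{proof}

\subsection{A Duhamel formula}

Write $g_n:=g_{\lambda_n}$ and $E_n(t):=1-\lambda_n\int_0^tg_n(\tau)\dd\tau$. By Lemma \ref{lem-g}, $E_n$ is continuous on $[0,+\infty)$, and
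\begin{equation}\label{E}
E_n(0)=1,\qquad 0\le E_n\le1,\qquad
\widehat E_n(s)=\frac1s\left(1-\frac{\lambda_n}{\lambda_n+P(s)}\right)=\frac{w(s)}{\lambda_n+P(s)} .
\end{equation}
Hence the operators
\[
S_0(t)\psi:=\sum_{n\ge1}E_n(t)\psi_n\varphi_n,\qquad S_1(t)\psi:=\sum_{n\ge1}g_n(t)\psi_n\varphi_n
\]
satisfy $\|S_0(t)\|\le1$ for $t\ge0$ and $\|S_1(t)\|\le C_\mu t^{\ba-1}$ for $t>0$. Theorem \ref{thm-main} is contained in the following statement.

\begin{prop}\label{prop}
Let $u_0\in\LL$ and let $F$ be admissible. The function
\begin{equation}\label{duhamel}
v(t):=S_0(t)u_0+\int_0^tS_1(\tau)F(t-\tau)\dd\tau,\qquad t\ge0,
\end{equation}
lies in $C([0,+\infty),\LL)$, and $v(0)=u_0$. Extended by zero to $t<0$, it is the only tempered distribution supported in $t\ge0$ that satisfies \eqref{weak}.
\end{prop}

\begin{proof}
1) \emph{Continuity.} Since $|E_n|\le1$, the series for $S_0(t)u_0$ converges uniformly in $t\ge0$. Its sum is thus continuous, and equals $u_0$ at $t=0$.

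The integrand in \eqref{duhamel} has measurable coordinates and its norm is $O(\tau^{\ba-1})$, so the integral is a Bochner integral. Call it $J(t)$, and fix a finite $k>1/\ba$. For $t,t'\in[0,L]$, H\"older's inequality gives
\begin{align*}
\|J(t)-J(t')\|&\le C_\mu\int_0^L\tau^{\ba-1}\|F(t-\tau)-F(t'-\tau)\|\dd\tau\\
&\le C_L\|F(t-\cdot)-F(t'-\cdot)\|_{L^k(0,L;\LL)} .
\end{align*}
This tends to $0$ as $t'\to t$, by continuity of translations in $L^k$.

\smallskip
2) \emph{Existence.} By Lemma \ref{lem-P}, $-P(s)$ is not an eigenvalue of $A$. So $A+P(s)$ maps $D(A)$ bijectively onto $\LL$, and \eqref{weak} is equivalent to
\begin{equation}\label{coord}
\widehat v_n(s)=\frac{w(s)u_{0,n}+\widehat F_n(s)}{\lambda_n+P(s)},\qquad n\ge1,\quad s\in\C_+ .
\end{equation}
The function \eqref{duhamel} satisfies $\|v(t)\|\le\|u_0\|+Ct^{\ba}(1+t)^m$, so it is tempered. Its coordinates are $v_n=u_{0,n}E_n+g_n*F_n$. Therefore \eqref{coord} follows from \eqref{E}, Lemma \ref{lem-g} and the convolution rule for absolutely convergent Laplace integrals.

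\smallskip
3) \emph{Uniqueness.} Let $y$ be a coordinate of the difference of two solutions of \eqref{weak}. Then $\widehat y=0$ on $\C_+$ by \eqref{coord}. But $\xi\mapsto\widehat y(1+\ii\xi)$ is the Fourier transform of the tempered distribution $\e^{-t}y$. Hence $y=0$.
\end{proof}

\section{Higher regularity: proof of Theorems \ref{thm-reg} and \ref{thm-H2}}\label{sec-reg}

\subsection{Smoothing estimates}

We use the classical observation that a monotone function is controlled by its Laplace transform at $s=1/t$.

\begin{lem}\label{lem-decay}
For $\kappa\in[0,1]$ and $b\in(0,\alpha_*)$ there is a constant $C$ such that
\[
\|A^\kappa S_0(t)\|\le C\,t_*^{-\kappa},\qquad \|A^\kappa S_1(t)\|\le C\,t_*^{\,b(1-\kappa)-1},\qquad t>0 .
\]
\end{lem}

\begin{proof}
Since $\rho_{\lambda_n}\ge0$, both $g_n$ and $E_n$ are non-negative and non-increasing. In particular, it is enough to consider $t\le1$. Any non-negative non-increasing $h$ satisfies
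\[
\widehat h(1/t)\ge h(t)\int_0^t\e^{-\tau/t}\dd\tau\ge\tfrac12\,t\,h(t).
\]
Apply this to $E_n$ and $g_n$, and use $\lambda_n+P(1/t)\ge\lambda_n^\kappa P(1/t)^{1-\kappa}$. We obtain
\[
\lambda_n^\kappa E_n(t)\le2P(1/t)^\kappa,\qquad \lambda_n^\kappa g_n(t)\le2t^{-1}P(1/t)^{\kappa-1}.
\]
It remains to note that $t^{-b}\int_b^1\mu\le P(1/t)\le t^{-1}\int_0^1\mu$ for $t\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-reg}}

(a) By Lemma \ref{lem-decay} with $\kappa=1$, the functions $\lambda_nE_n$ and $E_n'=-\lambda_ng_n$ are bounded on each $[t_0,+\infty)$, $t_0>0$, uniformly in $n$. So the series for $u=S_0u_0$ converges uniformly there in $D(A)$, and its termwise derivative converges uniformly in $\LL$. This gives the stated regularity, together with
\[
Au(t)=A^{1-\gamma}S_0(t)A^\gamma u_0,\qquad \partial_tu(t)=-A^{1-\gamma}S_1(t)A^\gamma u_0 .
\]
Now apply Lemma \ref{lem-decay} with $\kappa=1-\gamma$ and $b=(1-\beta)/\gamma$, and recall that $\|A\cdot\|$ is equivalent to the $H^2(\Omega)$-norm on $D(A)$.

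(b) Choose $b\in(0,\alpha_*)$ with $p(1-b(1-\kappa))<1$. By Lemma \ref{lem-decay}, the $L^p(0,T)$-norm of $t\mapsto\|A^\kappa S_1(t)\|$ is at most $C(1+T)^{1/p}$. Young's inequality in \eqref{duhamel} then gives the estimate, because $D(A^\kappa)$ embeds in $H^{2\kappa}(\Omega)$ by interpolation. \qed

\subsection{Proof of Theorem \ref{thm-H2}}

Lemma \ref{lem-g} shows that $\|\lambda_ng_n\|_{L^1(0,+\infty)}=1$. By Young's inequality,
\[
\|Au\|_{L^2(Q)}^2=\sum_{n\ge1}\|\lambda_ng_n*F_n\|_{L^2(0,T)}^2\le\sum_{n\ge1}\|F_n\|_{L^2(0,T)}^2=\|F\|_{L^2(Q)}^2 ,
\]
which is the claim. \qed

\section{Analyticity in time: proof of Theorem \ref{thm-an}}\label{sec-an}

By \eqref{def-g} and Lemma \ref{lem-g}, both $g_n$ and
\[
E_n(t)=\lambda_n\int_t^\infty g_n(\tau)\dd\tau=\lambda_n\int_0^\infty\e^{-rt}\,\frac{\rho_{\lambda_n}(r)}r\dd r
\]
are Laplace transforms of non-negative functions. They therefore extend holomorphically to $\C_+$, with $|g_n(z)|\le C_\mu(\re z)^{\ba-1}$ and $|E_n(z)|\le1$. Define $S_0(z)$ and $S_1(z)$ by the same series as before, and put
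\[
U(z):=S_0(z)u_0+z\int_0^1S_1(\sigma z)F((1-\sigma)z)\dd\sigma,\qquad \re z>0,\quad|\im z|<\eta ,
\]
where $F$ now denotes the holomorphic extension. When $z$ ranges over a compact set, the points $(1-\sigma)z$ stay in a compact subset of the domain of $F$, so the integrand has norm at most $C\sigma^{\ba-1}$. Thus $U$ is locally bounded and its coordinates are holomorphic, which implies that $U$ is holomorphic with values in $\LL$. For $z=t>0$, the substitution $\tau=\sigma t$ in \eqref{duhamel} shows that $U(t)=u(t)$. \qed

\end{document}
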